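\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the construction theorem for\\[4pt]
weak quantum vertex $\F((t))$-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of H. Li states that every quasi $\cS(x_1,x_2)$-local set of fields on a vector space $W$ generates a weak quantum vertex $\F((t))$-algebra, with $W$ as a quasi module of type zero. In this paper we give a short proof of this theorem, and of its version without the word ``quasi,'' starting from the definitions. We treat products of fields as fractions. Then $\cS(x_1,x_2)$-locality says that the module spanned by these fractions is invariant under permutations of the variables, and the construction reduces to a single substitution formula.
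\end{abstract}

\section{Introduction}

Mutually local fields on a vector space generate a vertex algebra (see \cite{li-local}, \cite{ll}), and this is one way to attach vertex algebras to affine Lie algebras. Frenkel and Jing \cite{fj} asked for a counterpart for quantum affine algebras, whose generating fields obey only a braided form of locality. Li introduced weak quantum vertex $\F((t))$-algebras in \cite{li-t} in response to this question. They are related to the quantum vertex operator algebras of Etingof and Kazhdan \cite{ek}, but their braiding depends on two parameters.

The main result of \cite{li-t} (Theorem 4.8 there) is the following. Let $W$ be a vector space over a field $\F$ of characteristic zero, and let $U$ be a subset of $\E(W)=\Hom(W,W((x)))$. Suppose that every pair $a,b\in U$ satisfies a relation
$$p(x_1,x_2)a(x_1)b(x_2)=p(x_1,x_2)\sum_i\iota_{x_2,x_1}(f_i(x_1,x_2))\,u_i(x_2)v_i(x_1),$$
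where $p$ is a nonzero polynomial, $u_i,v_i\in U$, and each $f_i$ is a power series divided by a polynomial. Then $U$ generates a weak quantum vertex $\F((t))$-algebra $\F((x))\la U\ra$, and $W$ is a quasi module of type zero for it. If $p$ can always be taken to be a power of $x_1-x_2$, then $W$ is a module of type zero. The hypothesis holds for the Drinfeld fields on a restricted module of a given level for a quantum affine algebra (\cite{li-t}, Proposition 6.1).

The only earlier proof known to us is the original one, which rests on Sections 2 and 3 of \cite{li-n}. It consists of five separate arguments. One shows that maximal quasi compatible subspaces are closed. One proves weak associativity by computing residues of truncated series. One proves an analog of Dong's lemma (\cite{li-n}, Proposition 3.9). One transfers the braided relations from $W$ to the adjoint vertex operators (\cite{li-n}, Proposition 3.13; \cite{li-t}, Proposition 4.7). The last assembles the Jacobi identity from associativity and braided locality.

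In the present paper we replace these arguments by two observations. We regard a product of fields as a fraction $[a_1(x_1)\cdots a_n(x_n)]$ with polynomial denominator, and we do not expand it in any domain. The first observation is that the hypothesis on $U$ is a symmetry: the module spanned by these fractions is invariant under the symmetric group. The second is the fusion formula
$$[\cdots a(x_1)b(x_2)\cdots]\big|_{x_1=x_2+z}=[\cdots (Y_{\E}(a,z)b)(x_2)\cdots].$$
Fusing $2r$ fields in pairs constructs the algebra. Fusing four fields in pairs gives the analog of Dong's lemma. Fusing three fields in three orders gives the three terms of the Jacobi identity. The proof uses no maximal subspaces and no residues, and the only result it quotes is the delta-function identity (\ref{edelta}).

Several ingredients have earlier sources. The theorem and all the notions in it are Li's. The compatibility assertions in Lemmas \ref{lfusion} and \ref{lsym} are in \cite{li-n}, as is a denominator-free form of the first formula in (\ref{eT}). The notion of compatibility goes back to Borcherds \cite{b}. For ordinary locality, Bakalov and Nikolov \cite{bn} obtained Dong's lemma from fields in several variables (see also \cite{bk}), and Huang \cite{h} defined vertex operators by expanding rational products of generating fields. Deriving a Jacobi identity from three expansions of one function is classical (\cite{fhl}; see \cite{ab} for a braided version). What we add is the description of braided locality as a symmetry, and the use of fusion as an identity between fractions that carries this symmetry through the whole construction.

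The paper has three further sections. Section 2 contains the definitions. In Section 3 we prove the fusion formula and construct nonlocal vertex $\F((t))$-algebras. In Section 4 we treat $\cS(x_1,x_2)$-locality and prove the main theorem.

\section{Weak quantum vertex $\F((t))$-algebras and subsets of $\E(W)$}

In this section we fix notation and state the definitions from \cite{li-n} and \cite{li-t} that enter the theorem.

Throughout, $\F$ is a field of characteristic zero and $\N=\{0,1,2,\dots\}$. For a vector space $W$, the space $W((x_1,\dots,x_n))$ consists of the series in which the exponents of all the variables are bounded below. It lies in $W((x_1))\cdots((x_n))$, which is a vector space over the field $\F((x_1))\cdots((x_n))$. Let $\F_*(x_1,\dots,x_n)$ be the localization of $\F[[x_1,\dots,x_n]]$ at the nonzero polynomials. In particular $\F_*(x)=\F((x))$. We write
$$\iota_{x_1,\dots,x_n}:\F_*(x_1,\dots,x_n)\to\F((x_1))\cdots((x_n))$$
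for the unique ring homomorphism that fixes power series.

Substitutions such as $f(x+z)$ are expanded in nonnegative powers of the second summand. With $\delta(x)=\sum_{n\in\Z}x^n$, one has (\cite{ll}, Section 2.3)
\begin{equation}\label{edelta}
z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)
=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big).
\end{equation}
Each of the three terms is homogeneous of degree $-1$ and is annihilated by $z_1-z_2-z_0$.

\begin{de}\label{dalg}
Let $V$ be a vector space over $\F((t))$ with a vector ${\bf 1}$ and an $\F$-bilinear map $(a,b)\mapsto Y(a,z)b\in V((z))$. We call $V$ a {\em nonlocal vertex $\F((t))$-algebra} if, for all $a,b,c\in V$ and $f,g\in\F((t))$,
\begin{gather}
Y({\bf 1},z)a=a,\qquad Y(a,z){\bf 1}\in a+zV[[z]],\label{evac}\\
Y(f(t)a,z)\,g(t)b=f(t+z)g(t)Y(a,z)b,\label{esemi}\\
(z_0+z_2)^lY(a,z_0+z_2)Y(b,z_2)c=(z_0+z_2)^lY(Y(a,z_0)b,z_2)c,\label{eassoc}
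\end{gather}
the last for some $l\in\N$ depending on $a,b,c$. Such a $V$ is a {\em weak quantum vertex $\F((t))$-algebra} if, for all $a,b\in V$, there are finitely many $u_i,v_i\in V$ and $f_i\in\F_*(x_1,x_2)$ with
\begin{align}
&z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y(a,z_1)Y(b,z_2)\nonumber\\
&\quad-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)\sum_i\iota_{t,z_2,z_1}(f_i(t+z_1,t+z_2))Y(u_i,z_2)Y(v_i,z_1)\nonumber\\
&=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big)Y(Y(a,z_0)b,z_2).\label{ejacobi}
\end{align}
\end{de}

For a vector space $W$ over $\F$, put $\E(W)=\Hom(W,W((x)))$. This is a vector space over $\F((x))$ and contains the identity operator $1_W$. Its elements are called {\em fields}.

\begin{de}
Let $V$ be a nonlocal vertex $\F((t))$-algebra. A {\em quasi $V$-module of type zero} is an $\F$-vector space $W$ with an $\F$-linear map $V\to\E(W)$, $a\mapsto Y_W(a,x)$, subject to the following conditions. First, $Y_W({\bf 1},x)=1_W$ and $Y_W(f(t)a,x)=f(x)Y_W(a,x)$ for $f\in\F((t))$, $a\in V$. Second, for $a,b\in V$ and $w\in W$ there is a nonzero polynomial $q(x_1,x_2)$ with
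\begin{equation}\label{emod}
q(x_0+x_2,x_2)Y_W(a,x_0+x_2)Y_W(b,x_2)w=q(x_0+x_2,x_2)Y_W(Y(a,x_0)b,x_2)w.
\end{equation}
If $q$ can always be taken to be a power of $x_1$, then $W$ is a {\em $V$-module of type zero}.
\end{de}

A statement containing ``(quasi)'' is to be read twice, once with this word everywhere and once without it. In the first reading every nonzero polynomial $p(x_1,x_2)$ is called {\em admissible}. In the second only the powers of $x_1-x_2$ are admissible. In both, a product of admissible polynomials is admissible. Put
$$\Delta_p(x_1,\dots,x_n)=\prod_{i<j}p(x_i,x_j).$$
We say that $p$ {\em clears} a sequence of fields $(a_1,\dots,a_n)$ if
$$\Delta_p(x_1,\dots,x_n)\,a_1(x_1)\cdots a_n(x_n)\in\Hom(W,W((x_1,\dots,x_n))).$$
Every multiple of $p$ then clears it too.

\begin{de}
A finite sequence of fields is {\em (quasi) compatible} if some admissible polynomial clears it. A subset $U$ of $\E(W)$ is {\em (quasi) compatible} if all finite sequences in $U$ are. It is {\em (quasi) $\cS(x_1,x_2)$-local} if, for all $a,b\in U$, there are an admissible $p$ and finitely many $u_i,v_i\in U$ and $f_i\in\F_*(x_1,x_2)$ with
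\begin{equation}\label{elocal}
p(x_1,x_2)a(x_1)b(x_2)=\sum_i p(x_1,x_2)\,\iota_{x_2,x_1}(f_i(x_1,x_2))\,u_i(x_2)v_i(x_1).
\end{equation}
\end{de}

\section{Fusion and nonlocal vertex $\F((t))$-algebras}

In this section we prove the fusion formula and apply it to (quasi) compatible subsets. Fix a vector space $W$ and put
$$\cM_n=\Hom(W,W((x_1,\dots,x_n)))\ \subset\ \cL_n=\Hom(W,W((x_1))\cdots((x_n))).$$
The space $\cL_n$ contains all products $a_1(x_1)\cdots a_n(x_n)$ of fields, and it is a vector space over $\F((x_1))\cdots((x_n))$. Hence nonzero polynomials act injectively on $\cL_n$, and $\cM_n$ embeds in its localization
$$\cF_n=\{H/P\mid H\in\cM_n,\ 0\ne P\in\F[x_1,\dots,x_n]\}.$$
This is a module over $\F_*(x_1,\dots,x_n)$, and $\cF_1=\E(W)$. The symmetric group $S_n$ acts on $\cF_n$ and on its scalars by permuting the variables. We use the same notation for any other list of variables.

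Call a series $X\in(\End\,W)[[x_1^{\pm1},\dots,x_n^{\pm1}]]$ {\em rational} if $PX\in\cM_n$ for some nonzero polynomial $P$, and then put
$$[X]=(PX)/P\in\cF_n.$$
This does not depend on $P$. The bracket is linear over polynomials and commutes with renaming the variables. For rational $X\in\cL_n$ and $f\in\F_*(x_1,\dots,x_n)$ we have
\begin{equation}\label{ebracket}
[\iota_{x_1,\dots,x_n}(f)X]=f\,[X],\qquad\text{and}\qquad [X]=0\ \Longrightarrow\ X=0.
\end{equation}
Indeed, if $f=g/Q$ with $g$ a power series and $Q$ a polynomial, then $QP\,\iota_{x_1,\dots,x_n}(f)X=g\,PX\in\cM_n$. The second assertion holds because $P$ acts injectively on $\cL_n$. The same is true for any other order of the variables.

For $i\ne j$, the substitution $x_i=x_j+z$ means applying $e^{z\partial/\partial x_i}$ and then setting $x_i=x_j$. It maps $\cM_n$ to $\cM_{n-1}[[z]]$ and respects multiplication by scalar power series. It takes a nonzero polynomial to a nonzero polynomial, which is invertible as a Laurent series in $z$ over the field of rational functions in the remaining variables. So it extends to fractions, as a ring homomorphism and a map
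$$\F_*(x_1,\dots,x_n)\to\F_*(x_1,\dots,\widehat{x_i},\dots,x_n)((z)),\qquad \cF_n\to\cF_{n-1}((z)),$$
the second being semilinear over the first. Successive substitutions are made coefficient by coefficient in the variables $z$ already introduced.

\begin{de}
For a quasi compatible pair of fields $(a,b)$, put
$$Y_\E(a,z)b=\sum_{m\in\Z}(a_{(m)}b)\,z^{-m-1}=[a(x_1)b(x)]\big|_{x_1=x+z}\ \in\E(W)((z)).$$
A quasi compatible subspace is {\em $Y_\E$-closed} if it contains all $a_{(m)}b$ whenever it contains $a$ and $b$.
\end{de}

If $p$ clears $(a,b)$, the definition says that
\begin{equation}\label{eY}
p(x+z,x)\,Y_\E(a,z)b=\big(p(x_1,x)a(x_1)b(x)\big)\big|_{x_1=x+z},
\end{equation}
so $Y_\E$ is the operation used in \cite{li-t}. It follows at once that, for $f,g\in\F((x))$,
\begin{equation}\label{ebasic}
\begin{gathered}
Y_\E(1_W,z)a=a,\qquad Y_\E(a,z)1_W=a(x+z),\\
Y_\E(fa,z)(gb)=f(x+z)g(x)Y_\E(a,z)b.
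\end{gathered}
\end{equation}

The next lemma is the fusion formula. The dots in it stand for factors that are left unchanged.

\begin{lem}\label{lfusion}
Let $(a,b)=(a_j,a_{j+1})$ be two adjacent terms of a sequence of fields $(a_1,\dots,a_n)$. Assume that the sequence and the pair are (quasi) compatible. Then every sequence $(\dots,a_{(m)}b,\dots)$ is (quasi) compatible, and
\begin{equation}\label{efusion}
[\cdots a(x_j)b(x_{j+1})\cdots]\big|_{x_j=x_{j+1}+z}
=\sum_{m\in\Z}[\cdots(a_{(m)}b)(x_{j+1})\cdots]\,z^{-m-1}.
\end{equation}
\end{lem}

\begin{proof}
Put $X=a_1(x_1)\cdots a_n(x_n)$, and let $X'\in\cL_{n-1}((z))$ be the right side of (\ref{efusion}) without the brackets. Choose an admissible $p$ that clears both the sequence and the pair. Write $\Delta_p=PQ$ with $P=p(x_j,x_{j+1})$, and denote the substitution by a bar.

In $PX$, the coefficient of each monomial in the other $n-2$ variables has the form $A\circ\big(Pa(x_j)b(x_{j+1})\big)\circ B$ with $A,B\in\End\,W$. So the substitution can be made in $PX$ one such coefficient at a time, and (\ref{eY}) gives $\overline{PX}=\bar PX'$. Substitution performed in this way respects multiplication by polynomials. Hence $\overline{\Delta_pX}=\bar Q\bar PX'$, that is,
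\begin{equation}\label{eXprime}
X'=\bar Q^{-1}\bar P^{-1}\,\overline{\Delta_pX}\quad\text{in }\cL_{n-1}((z)),\qquad\text{where }\ \overline{\Delta_pX}\in\cM_{n-1}[[z]].
\end{equation}

The factor $\bar P^{-1}$ lies in $\F((x_{j+1}))((z))$, so it preserves $\cM_{n-1}((z))$. At $z=0$, the polynomial $\bar Q$ is a product of factors $p(x_i,x_k)$ with $i<k$ in the remaining variables. So each coefficient of $\bar Q^{-1}$ is a polynomial divided by a power of $\Delta_p(x_1,\dots,\widehat{x_j},\dots,x_n)$. Therefore each sequence $(\dots,a_{(m)}b,\dots)$ is cleared by a power of $p$. Taking brackets of the coefficients in (\ref{eXprime}) and using (\ref{ebracket}), we get (\ref{efusion}).
\end{proof}

The names of the variables play no role, so the lemma also applies to products in which the variables occur in another order. Its first consequence is the existence of $\la U\ra$.

\begin{prop}\label{pgen}
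Let $U\subset\E(W)$ be (quasi) compatible. Then
$$U_0=U\cup\{1_W\},\qquad U_{k+1}=\{a_{(m)}b\mid a,b\in U_k,\ m\in\Z\}$$
defines an increasing sequence of (quasi) compatible sets. The $\F$-span $\la U\ra$ of their union is the smallest $Y_\E$-closed (quasi) compatible subspace containing $U$ and $1_W$. The space $\F((x))\la U\ra$ is also (quasi) compatible and $Y_\E$-closed.
\end{prop}

\begin{proof}
Adjoining $1_W$ does not affect compatibility, and $U_k\subset U_{k+1}$ because $a=(1_W)_{(-1)}a$. A sequence of length $r$ in $U_{k+1}$ arises from one of length $2r$ in $U_k$ by $r$ applications of Lemma \ref{lfusion}. By induction all the $U_k$, and so their union, are (quasi) compatible. Both spans are then (quasi) compatible, since $a_1(x_1)\cdots a_n(x_n)$ is $\F((x_i))$-linear in $a_i$. They are $Y_\E$-closed by bilinearity and (\ref{ebasic}). Finally, a $Y_\E$-closed subspace containing $U_0$ contains every $U_k$.
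\end{proof}

A fraction $T\in\cF_3$ in the variables $x_1,x_2,x$ can be brought to the diagonal in three ways:
\begin{align*}
T_{12}&=\big(T|_{x_2=x+z_2}\big)\big|_{x_1=x+z_1}\ \in\E(W)((z_1))((z_2)),\\
T_{21}&=\big(T|_{x_1=x+z_1}\big)\big|_{x_2=x+z_2}\ \in\E(W)((z_2))((z_1)),\\
T_{0}&=\big(T|_{x_1=x_2+z_0}\big)\big|_{x_2=x+z_2}\ \in\E(W)((z_2))((z_0)).
\end{align*}

\begin{lem}\label{lthree}
Let $T=H/\Delta_p(x_1,x_2,x)$ with $H\in\cM_3$ and $p\neq0$. Then, for some $k\in\N$,
\begin{gather}
(z_0+z_2)^k\,T_{12}|_{z_1=z_0+z_2}=(z_0+z_2)^k\,T_0,\label{eTassoc}\\
z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)T_{12}-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)T_{21}
=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big)T_0.\label{eTjacobi}
\end{gather}
\end{lem}

\begin{proof}
Write $p=(x_1-x_2)^kq(x_1,x_2)$ with $q(x,x)\ne0$. Then
$$\Delta_p(x+z_1,x+z_2,x)=(z_1-z_2)^kz_1^kz_2^k\,\varepsilon,$$
where the polynomial $\varepsilon$ equals $q(x,x)^3$ at $z_1=z_2=0$, and so is invertible in $\F((x))[[z_1,z_2]]$. Put
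$$G(z_1,z_2)=\varepsilon^{-1}H(x+z_1,x+z_2,x)\in\E(W)[[z_1,z_2]].$$
On $\cM_3$ and on polynomials, the first two double substitutions are both the Taylor expansion $x_1=x+z_1$, $x_2=x+z_2$. The third is this expansion followed by $z_1=z_2+z_0$. Applying them to $\Delta_pT=H$ and dividing by the image of $\varepsilon$, we get
\begin{equation}\label{eG}
\begin{gathered}
(z_1-z_2)^kz_1^kz_2^k\,T_{12}=G(z_1,z_2)=(z_1-z_2)^kz_1^kz_2^k\,T_{21},\\
z_0^k(z_2+z_0)^kz_2^k\,T_0=G(z_2+z_0,z_2).
\end{gathered}
\end{equation}
As $G$ is a power series, $G(z_0+z_2,z_2)=G(z_2+z_0,z_2)$. So setting $z_1=z_0+z_2$ in the first equation and cancelling $z_0^kz_2^k$ gives (\ref{eTassoc}).

Now multiply (\ref{edelta}) by $G(z_1,z_2)$. By homogeneity the products exist degree by degree, and on the right $G(z_1,z_2)$ may be replaced by $G(z_2+z_0,z_2)$. Insert (\ref{eG}). Next to each delta function, the polynomial factor may be replaced by $(z_0z_1z_2)^k$. Cancelling this monomial gives (\ref{eTjacobi}).
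\end{proof}

We can now recover Theorem 4.3 of \cite{li-t}.

\begin{thm}\label{tnonlocal}
Let $U\subset\E(W)$ be (quasi) compatible and put $V=\F((x))\la U\ra$, with $f(t)\in\F((t))$ acting as $f(x)$. Then $(V,Y_\E,1_W)$ is a nonlocal vertex $\F((t))$-algebra, and $Y_W(a,x_0)=a(x_0)$ makes $W$ a (quasi) $V$-module of type zero.
\end{thm}

\begin{proof}
By Proposition \ref{pgen}, $Y_\E$ is defined on $V$, and (\ref{ebasic}) gives (\ref{evac}) and (\ref{esemi}). For $a,b,c\in V$, the fraction $T=[a(x_1)b(x_2)c(x)]$ has the form required in Lemma \ref{lthree}. By Lemma \ref{lfusion},
\begin{equation}\label{eT}
T_{12}=Y_\E(a,z_1)Y_\E(b,z_2)c,\qquad T_0=Y_\E(Y_\E(a,z_0)b,z_2)c.
\end{equation}
Thus (\ref{eTassoc}) is (\ref{eassoc}).

For $W$, only (\ref{emod}) needs proof. Let $w\in W$ and let an admissible $p$ clear $(a,b)$. Choose $l\in\N$ so that $x_1^lp(x_1,x_2)a(x_1)b(x_2)w$ has no negative powers of $x_1$. The substitutions $x_1=x_0+x_2$ and $x_1=x_2+x_0$ then agree on this series. With $q=x_1^lp$, the first gives the left side of (\ref{emod}), and by (\ref{eY}) the second gives the right side. If $p=(x_1-x_2)^k$, the factor $p(x_0+x_2,x_2)=x_0^k$ cancels, so we may take $q=x_1^l$.
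\end{proof}

\section{Permutation symmetry and weak quantum vertex $\F((t))$-algebras}

In this section we restate $\cS(x_1,x_2)$-locality as a symmetry and deduce the main theorem. For a quasi compatible set $A\subset\E(W)$, let $A^{[n]}$ be the $\F_*(x_1,\dots,x_n)$-submodule of $\cF_n$ spanned by the fractions $[a_1(x_1)\cdots a_n(x_n)]$ with $a_1,\dots,a_n\in A$.

\begin{lem}\label{lsym}
For $A\subset\E(W)$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $A$ is (quasi) $\cS(x_1,x_2)$-local.
\item[\rm(b)] $A$ is (quasi) compatible and $A^{[n]}$ is $S_n$-invariant for every $n$.
\item[\rm(c)] $A$ is (quasi) compatible and $A^{[2]}$ is $S_2$-invariant.
\end{itemize}
When they hold, any relation (\ref{elocal}) in $A$ gives, inside any product of fields from $A$,
\begin{equation}\label{eswap}
[\cdots a(x_j)b(x_{j+1})\cdots]=\sum_if_i(x_j,x_{j+1})\,[\cdots u_i(x_{j+1})v_i(x_j)\cdots].
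\end{equation}
\end{lem}

\begin{proof}
Assume (a). Given (\ref{elocal}), put $g_i=\iota_{x_2,x_1}(pf_i)\in\F((x_2))((x_1))$. Comparing coefficients of monomials in the other variables, we have
\begin{equation}\label{einsert}
p(x_j,x_{j+1})\big(\cdots a(x_j)b(x_{j+1})\cdots\big)
=\sum_ig_i(x_j,x_{j+1})\big(\cdots u_i(x_{j+1})v_i(x_j)\cdots\big).
\end{equation}

We show by induction on $n$ that each sequence $(a_1,\dots,a_n)$ in $A$ is (quasi) compatible. The case $n=1$ is trivial. For $n\ge2$, take $j=1$ and $(a,b)=(a_1,a_2)$ in (\ref{einsert}). Choose an admissible multiple $q$ of $p$ that clears $(a_2,\dots,a_n)$ and all the $(v_i,a_3,\dots,a_n)$. For $w\in W$, consider
$$\Delta_q(x_1,\dots,x_n)\,a_1(x_1)\cdots a_n(x_n)w.$$
The exponents of $x_2,\dots,x_n$ are bounded below, because $\Delta_q(x_2,\dots,x_n)$ divides $\Delta_q(x_1,\dots,x_n)$. The polynomial $p(x_1,x_2)\Delta_q(x_1,x_3,\dots,x_n)$ divides it as well. So (\ref{einsert}) shows that the exponents of $x_1$ are bounded below, since they are so in each $g_i$ and in each
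$$\Delta_q(x_1,x_3,\dots,x_n)\,v_i(x_1)a_3(x_3)\cdots a_n(x_n)w.$$
Hence $q$ clears $(a_1,\dots,a_n)$.

All the products in (\ref{einsert}) are now known to be rational. Take brackets, use (\ref{ebracket}) with $x_j$ and $x_{j+1}$ interchanged, and cancel $p$. This gives (\ref{eswap}). It shows that $A^{[n]}\subset sA^{[n]}$ for the transposition $s=(j\ \,j+1)$, and so $A^{[n]}=sA^{[n]}$. Thus (b) holds, and (b) includes (c).

Assume (c). For $a,b\in A$, write $[a(x_1)b(x_2)]=\sum_if_i\,[u_i(x_2)v_i(x_1)]$ with $u_i,v_i\in A$, and let an admissible $p$ clear $(a,b)$. The two sides of (\ref{elocal}) then lie in $\Hom(W,W((x_2))((x_1)))$ and have the same bracket. By (\ref{ebracket}) they are equal.
\end{proof}

The analog of Dong's lemma follows by exchanging two pairs of variables.

\begin{prop}\label{pdong}
If $U\subset\E(W)$ is (quasi) $\cS(x_1,x_2)$-local, then so is $\F((x))\la U\ra$.
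\end{prop}

\begin{proof}
By Lemma \ref{lsym}, $U$ is (quasi) compatible, so Proposition \ref{pgen} applies. The set $U_0$ satisfies (a), as $1_W$ commutes with every field. Suppose that $U_k$ satisfies (a), and let $a,b,c,d\in U_k$. By (b),
$$[a(x_1)b(x_2)c(x_3)d(x_4)]=\sum_if_i\,[c_i(x_3)d_i(x_4)a_i(x_1)b_i(x_2)]$$
for finitely many $a_i,b_i,c_i,d_i\in U_k$ and $f_i\in\F_*(x_1,x_2,x_3,x_4)$. Substitute $x_1=x_2+z$ and then $x_3=x_4+z'$. Lemma \ref{lfusion} gives
$$\big[(Y_\E(a,z)b)(x_2)\,(Y_\E(c,z')d)(x_4)\big]
=\sum_i\bar f_i\,\big[(Y_\E(c_i,z')d_i)(x_4)\,(Y_\E(a_i,z)b_i)(x_2)\big]$$
in $\cF_2((z'))((z))$, with $\bar f_i\in\F_*(x_2,x_4)((z'))((z))$. In a product of iterated Laurent series, each coefficient is a finite sum. So comparing coefficients of $z$ and $z'$ shows that $U_{k+1}^{[2]}$ is $S_2$-invariant. Thus $U_{k+1}$ satisfies (c), and hence (a).

Since $\F_*(x_1,x_2)$ contains $\F((x_1))$ and $\F((x_2))$, we have $(\F((x))\la U\ra)^{[2]}=\bigcup_kU_k^{[2]}$. Therefore $\F((x))\la U\ra$ satisfies (c).
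\end{proof}

We arrive at the main theorem (\cite{li-t}, Theorem 4.8).

\begin{thm}\label{tmain}
Let $W$ be a vector space over $\F$ and let $U$ be a (quasi) $\cS(x_1,x_2)$-local subset of $\E(W)$. Then $U$ is (quasi) compatible, and $(\F((x))\la U\ra,Y_\E,1_W)$, with $f(t)$ acting as $f(x)$, is a weak quantum vertex $\F((t))$-algebra. The space $W$, with $Y_W(a,x_0)=a(x_0)$, is a (quasi) module of type zero for it.
\end{thm}

\begin{proof}
Put $V=\F((x))\la U\ra$. By Lemma \ref{lsym} and Theorem \ref{tnonlocal}, only (\ref{ejacobi}) remains to be proved. Let $a,b\in V$. By Proposition \ref{pdong}, a relation (\ref{elocal}) holds with $u_i,v_i\in V$. For every $c\in V$, (\ref{eswap}) gives
$$T=[a(x_1)b(x_2)c(x)]=\sum_if_i(x_1,x_2)\,[u_i(x_2)v_i(x_1)c(x)].$$
Substitute $x_1=x+z_1$ and then $x_2=x+z_2$. On scalars this is a ring homomorphism $\F_*(x_1,x_2)\to\F((x))((z_2))((z_1))$. It agrees with $f\mapsto\iota_{x,z_2,z_1}(f(x+z_1,x+z_2))$ on power series, and hence on fractions. So Lemma \ref{lfusion} gives
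$$T_{21}=\sum_i\iota_{x,z_2,z_1}(f_i(x+z_1,x+z_2))\,Y_\E(u_i,z_2)Y_\E(v_i,z_1)c.$$
Insert this and (\ref{eT}) in (\ref{eTjacobi}). Since $t$ acts as $x$, the result is (\ref{ejacobi}) applied to $c$, with $u_i$, $v_i$ and $f_i$ independent of $c$.
\end{proof}

\end{document}
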